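# A short proof of the $1-1/e$ lower bound for streaming matching with vertex arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapralov proved that a one-pass streaming algorithm needs $n^{1+\Omega(1/\log\log n)}$ bits of memory to beat the ratio $1-1/e$ for bipartite matching, even under vertex arrivals. We give a complete proof in about two pages. The hard graph joins nearby points of a discrete torus. The proof uses no Ruzsa–Szemerédi graphs, no codes and no entropy. Its only tools are the inequalities of Hoeffding and Jensen.

## 1. Introduction

### The theorem

The input is a bipartite graph on a known set of $n$ vertices, whose two sides we call *clients* and *servers*. In the *vertex arrival model* the clients arrive one at a time, each with all its edges. At the end of the stream the algorithm outputs a set of pairs. It *finds an $\alpha$-approximation* if this set is a matching of the graph and has at least $\alpha$ times the maximum size. When the algorithm fails, its output is arbitrary and may contain non-edges.

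**Theorem 1** (Kapralov [8]). *Fix $c,\delta\in(0,1)$. A randomized one-pass algorithm in the vertex arrival model that finds a $(1-1/e+c)$-approximation with probability at least $\delta$ on every input needs $n^{1+\Omega_{c,\delta}(1/\log\log n)}$ bits of memory.*

Kapralov states this for $\delta=3/4$. He also states a refinement for $k$ players, and we prove that version.

In a *$k$-player protocol* the clients are split into $k$ batches. Player $i$ sees the edges of batch $i$ and, if $i>1$, the message of player $i-1$. Each player $i<k$ sends a message in $\{0,1\}^s$ to the next player, and player $k$ produces the output. The players may share random coins. Put
$$\alpha_k=1-(1-1/k)^k .$$

**Theorem 2.** *Fix an integer $k\ge2$ and $c,\delta\in(0,1)$, and let $n$ be sufficiently large. A $k$-player protocol that finds an $(\alpha_k+c)$-approximation with probability at least $\delta$ on every $n$-vertex input has*
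$$s\ge n^{1+\gamma/\ln\ln n},\qquad\text{where }\gamma=\frac{c^2\delta^2}{50k^3}.$$

Theorem 1 follows at once. A streaming algorithm gives a protocol in which the players pass on its memory state. Take $k=\lceil 1/c\rceil$. Since $(1-1/k)^{k-1}\ge 1/e$, we have $\alpha_k\le 1-1/e+1/(ek)\le 1-1/e+c/2$. Now apply Theorem 2 with $c/2$ in place of $c$.

### Previous work

The ratio $1-1/e$ is achieved in $\tilde O(n)$ space by the online algorithm of Karp, Vazirani and Vazirani [10], so the constant in Theorem 1 is optimal. Feng and Niazadeh [4] showed that $\alpha_k$ is the optimal ratio for fractional online matching in $k$ batches.

Goel, Kapralov and Khanna [6] proved streaming lower bounds at ratio $3/4$ for vertex arrivals and $2/3$ for edge arrivals. They built on the Ruzsa–Szemerédi (RS) graphs of Fischer et al. [5], which are unions of many large induced matchings. Kapralov [8] proved Theorem 1 by a multi-phase extension of this construction. He later obtained the ratio $1/(1+\ln2)$ for edge arrivals [9].

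The simplest previous approach to such bounds that we know of is the *blueprint* framework of Assadi, Jiang and Xiang [2]. It captures earlier lower bounds, and it led them to the optimal ratio $1/2$ for edge arrivals [3]. An edge arrival bound does not by itself imply Theorem 1. A proof in their framework has four parts:

- a construction of *extended* RS graphs;
- the design of a constant-size blueprint;
- a graph product that combines the two;
- an information-theoretic compression lemma.

### What is new

Our contribution is the proof. Three changes make it short.

1. **No RS graphs.** Earlier proofs rest on a family of nearly orthogonal vectors and on an inducedness property of the subgraphs these vectors define. We join each client to *all* nearby servers and use uniformly random sign vectors. We need only that each fixed edge is unlikely to be useful. This is one application of Hoeffding's inequality.

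2. **Exact counts.** We work on a torus with $k$ servers at each point. All set sizes are then exact, and a perfect matching is given by translations. This removes the vertex subsampling, typical lines, random shifts, fractional matchings, boundary estimates and equidistribution appendix of [8].

3. **A direct count for the memory bound.** We take the union of the protocol's valid outputs over *all* values of the hidden vector. This set is independent of the true value and has a short description, so it is small and rarely useful. The argument handles erroneous outputs and any constant success probability.

Several ideas are borrowed. The nested sets that lose a $1/k$ fraction in each phase, and the bottleneck they create, are from [8]. Slicing a grid by inner products, with a buffer between slices, goes back to [5, 6]. Random edge deletion is from [6]. Separate coordinates for separate players appear in the toy construction of [8] and in [2]. The principle that $s$ bits certify only $O(s)$ edges of a random subgraph underlies the compression lemmas of [1, 2]. We use no result of these papers.

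Besides Jensen's inequality, we need only **Hoeffding's inequality** [7]: if $u$ is uniform in $\{\pm1\}^m$, $d\in[-k,k]^m$ is fixed and $t>0$, then
$$\Pr\big[\,|\langle d,u\rangle|>t\,\big]\le 2e^{-t^2/(2k^2m)}.\tag{1}$$

## 2. The hard instance

The idea is as follows. Each batch but the last can be matched into a slab that holds a $1/k$ fraction of the remaining servers, and later batches have no edges to this slab. The direction of the slab is chosen only after the batch has passed. A client far from the slab can reach it only by an edge well aligned with that direction. Any edge remembered in advance is well aligned with probability $e^{-\Omega(m)}$, where $m$ is the dimension. The graph has $m^{\Theta(m)}$ vertices, so this probability is $n^{-\Omega(1/\log\log n)}$.

Let $\varepsilon=1/\lceil 4/(c\delta)\rceil$, so that $c\delta/5\le\varepsilon\le c\delta/4$. Let $m$ be a large multiple of $1/\varepsilon$, and put
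$$X=\big(\mathbb Z_{km}^{\,m}\big)^{k-1},\qquad N=|X|=(km)^{m(k-1)}.$$
A *point* $x\in X$ consists of $k-1$ *blocks* $x_1,\dots,x_{k-1}\in\mathbb Z_{km}^{\,m}$.

**Vertices.** At each point we place

- $k$ servers, numbered $0,\dots,k-1$;
- one client of batch $i$ for each $i=1,\dots,k-1$;
- $k$ clients of batch $k$.

There are fewer than $3kN$ vertices in all.

**Possible edges.** For $i<k$, let $E_i$ be the following set of edges. The batch-$i$ client at $x$ is joined to all servers at every point obtained from $x$ by adding a vector $d\in\{-k,\dots,k\}^m$ to block $i$. We call $d$ the *step* of the edge. It is determined by the edge, because $km>2k$.

**Random choices.** For each $i<k$ we make two choices, all mutually independent:

- a uniformly random vector $u_i\in\{\pm1\}^m$;
- a set $R_i\subseteq E_i$ that contains each edge independently with probability $1-\varepsilon$.

Define the *heights* of a point by
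$$h_i(x)=\langle x_i,u_i\rangle \bmod km\ \in\{0,\dots,km-1\}\qquad(1\le i<k).$$
Set
$$A_0=X,\qquad A_i=\{x\in A_{i-1}: h_i(x)\ge m\},\qquad A=A_{k-1}.$$
For $1\le i\le k$, a client of batch $i$ is *active* if its point lies in $A_{i-1}$.

**The graph $G$.** An active client of batch $i<k$ receives its edges in $R_i$. At each point of $A$, the $k$ clients of batch $k$ are joined to the $k$ servers at that point by a fixed perfect matching. Inactive clients are isolated.

Note that the edges of batch $i$ depend only on $u_1,\dots,u_{i-1}$ and, if $i<k$, on $R_i$.

## 3. Three lemmas

### The graph has a large matching

**Lemma 3.** *There are exactly $kN$ active clients. The graph $G$ has a matching of size $kN-D$, where $D\ge0$ and $\mathbb E D\le\varepsilon kN$.*

*Proof.* Fix $u_1,\dots,u_{k-1}$. We first match the active clients perfectly to the $kN$ servers, allowing all edges of the sets $E_i$.

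Let $i<k$ and $0\le j<k$. Since $\langle u_i,u_i\rangle=m$, adding $ju_i$ to block $i$ adds $jm$ to $h_i$ modulo $km$, and changes no other height. This translation is therefore a bijection from $A_{i-1}\setminus A_i$ onto
$$\{x\in A_{i-1}: jm\le h_i(x)<(j+1)m\}.$$
Match server $j$ at each point of $A_{i-1}\setminus A_i$ to the batch-$i$ client at the translated point. This is an edge of $E_i$, with step $-ju_i$.

As $j$ varies, the displayed sets partition $A_{i-1}$. So the active clients of batch $i$ are matched perfectly to the servers in $A_{i-1}\setminus A_i$. The remaining servers are those in $A$, and they are matched perfectly to the active clients of batch $k$.

Let $D$ be the number of edges of this matching that are missing from $G$. Each edge is missing with probability at most $\varepsilon$. ∎

### A large matching needs many steep edges

Call an edge of $E_i$ *steep* if its step $d$ satisfies $|\langle d,u_i\rangle|>\varepsilon m$. Edges of batch $k$ are never steep.

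**Lemma 4.** *A matching of $G$ with $L$ steep edges has size at most $(\alpha_k+2\varepsilon)kN+L$.*

*Proof.* Let
$$B=\{x\in X:\ m+\varepsilon m\le h_i(x)<km-\varepsilon m\ \text{ for all } i<k\}\subseteq A .$$
For any fixed $u_1,\dots,u_{k-1}$, the heights of a uniformly random point are independent and uniform, because they use different blocks and have coefficients $\pm1$. Hence
$$|B|=\Big(1-\frac1k-\frac{2\varepsilon}k\Big)^{k-1}N\ \ge\ \Big(\big(1-\tfrac1k\big)^{k-1}-2\varepsilon\Big)N .$$
Here we used $a^r-b^r\le r(a-b)$ for $0\le b\le a\le1$.

Consider the $(k-1)|B|$ clients of batches $1,\dots,k-1$ in $B$, together with the $k|A|$ clients of batch $k$ in $A$. All of them are active. By the definition of $B$, every non-steep edge from one of these clients ends at one of the $k|A|$ servers in $A$. So at most $k|A|+L$ of them are matched, and at least $(k-1)|B|-L$ active clients are unmatched. The matching therefore has size at most
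$$kN-(k-1)|B|+L\ \le\ \Big(1-\big(1-\tfrac1k\big)^k+2\varepsilon\Big)kN+L .\qquad∎$$

### Short messages yield few steep edges

By (1), a fixed edge of $E_i$ is steep with probability at most
$$p=2e^{-\varepsilon^2m/(2k^2)}$$
over the choice of $u_i$.

**Lemma 5.** *Run a deterministic protocol with $s$-bit messages on $G$. Let $M$ be its output if that is a matching of $G$, and let $M=\emptyset$ otherwise. The number $L$ of steep edges in $M$ satisfies*
$$\mathbb E L\le kp\,(s+2^m)/\varepsilon .$$

*Proof.* Fix $i<k$ and condition on all random choices other than $R_i$ and $u_i$. Then $M$ is a function $M(R_i,u_i)$. Define
$$K=\bigcup_{v\in\{\pm1\}^m}\big(M(R_i,v)\cap E_i\big).$$
The set $K$ depends only on $R_i$, and $M\cap E_i\subseteq K\subseteq R_i$.

We claim that $K$ takes at most $2^{s+2^m}$ values. Batches $1,\dots,i$ do not depend on $u_i$, so the message $\sigma$ of player $i$ is a function of $R_i$ alone. Later batches do not depend on $R_i$, so the output is a function of $\sigma$ and $u_i$. Thus $K$ is determined by $\sigma$ together with one bit for each $v\in\{\pm1\}^m$, which records whether the output is a matching of $G$ when $u_i=v$. This proves the claim.

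For each possible value $F$ of $K$,
$$\Pr[K=F]\le\Pr[F\subseteq R_i]=(1-\varepsilon)^{|F|}\le e^{-\varepsilon|F|}.$$
By Jensen's inequality,
$$e^{\varepsilon\,\mathbb E|K|}\ \le\ \mathbb E\,e^{\varepsilon|K|}\ =\ \sum_F e^{\varepsilon|F|}\Pr[K=F]\ \le\ 2^{s+2^m}.$$
Hence $\mathbb E|K|\le(s+2^m)/\varepsilon$.

Since $K$ is independent of $u_i$, the expected number of steep edges in $K$ is at most $p\,\mathbb E|K|\le p(s+2^m)/\varepsilon$. The same bound holds for its subset $M\cap E_i$. Remove the conditioning and sum over $i<k$. ∎

## 4. Proof of Theorem 2

We may assume $\alpha_k+c\le1$, since otherwise no such protocol exists. Given $n$, let $m$ be the largest multiple of $1/\varepsilon$ with $3kN\le n$, and pad $G$ to $n$ vertices with isolated vertices. By averaging, we can fix the coins of the protocol so that it succeeds with probability at least $\delta$ on the random graph $G$.

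Whenever it succeeds, Lemmas 3 and 4 give
$$(\alpha_k+c)kN-D\ \le\ |M|\ \le\ (\alpha_k+2\varepsilon)kN+L,$$
and so $D+L\ge(c-2\varepsilon)kN$. Since $D+L\ge0$ always and $c\delta\ge4\varepsilon$,
$$\mathbb ED+\mathbb EL\ \ge\ \delta(c-2\varepsilon)kN\ \ge\ 2\varepsilon kN .$$
As $\mathbb ED\le\varepsilon kN$, we get $\mathbb EL\ge\varepsilon kN$. Lemma 5 then gives $s+2^m\ge\varepsilon^2N/p$. Because $2^m\le N$,
$$s\ \ge\ \Big(\frac{\varepsilon^2}{2}\,e^{\varepsilon^2m/(2k^2)}-1\Big)N .\tag{2}$$

It remains to express (2) in terms of $n$. Below, implied constants depend on $k$ and $\varepsilon$. Increasing $m$ by $1/\varepsilon$ increases $\ln N=(k-1)m\ln(km)$ by $O(\log m)$. The maximality of $m$ therefore gives
$$\ln n=\ln N+O(\log m),\qquad\text{and hence}\qquad m=(1+o(1))\frac{\ln n}{(k-1)\ln\ln n}.$$
For large $n$, inequality (2) now yields
$$\ln\frac sn\ \ge\ \frac{\varepsilon^2m}{2k^2}-O(\log m)\ \ge\ \frac{\varepsilon^2}{2k^3}\cdot\frac{\ln n}{\ln\ln n}\ \ge\ \gamma\,\frac{\ln n}{\ln\ln n},$$
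where the last step uses $\varepsilon\ge c\delta/5$. This proves Theorem 2, and with it Theorem 1. ∎

## References

1. S. Assadi, A. Chen and G. Sun. Deterministic graph coloring in the streaming model. *STOC* 2022. arXiv:2109.14891.
2. S. Assadi, M. Jiang and M. Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints. *STOC* 2026. arXiv:2607.14644.
3. S. Assadi, M. Jiang and M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
4. Y. Feng and R. Niazadeh. Batching and optimal multi-stage bipartite allocations. arXiv:2211.16581, 2022.
5. E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky. Monotonicity testing over general poset domains. *STOC* 2002.
6. A. Goel, M. Kapralov and S. Khanna. On the communication and streaming complexity of maximum bipartite matching. *SODA* 2012.
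7. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
8. M. Kapralov. Better bounds for matchings in the streaming model. *SODA* 2013. Revised full version: arXiv:1206.2269.
9. M. Kapralov. Space lower bounds for approximating maximum matching in the edge arrival model. *SODA* 2021. arXiv:2103.11669.
10. R. M. Karp, U. V. Vazirani and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC* 1990.
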